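\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\HN}{HN}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\title{A short proof of the boundedness of ideal invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erman, Sam, and Snowden proved that the finite values of a cone-stable, weakly upper semi-continuous ideal invariant are bounded in terms of the degrees of the generators of the ideal. They deduced this from Draisma's noetherianity theorem and the Ananyan--Hochster theorem. We give a short proof, valid in every characteristic, that assumes neither result. The first is replaced by one step of polynomial division, and the second by one Taylor expansion.
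\end{abstract}

\maketitle

\section{Introduction}

Stillman's conjecture, proved by Ananyan and Hochster \cite{AH}, bounds the projective dimension of a homogeneous ideal by a function of the degrees of its generators, whatever the number of variables. Erman, Sam, and Snowden \cite{ESS1} showed that the same is true of every invariant with two formal properties. Their proof takes as input both \cite{AH} and Draisma's theorem on polynomial functors \cite{Dr}. In this paper we prove their result from textbook commutative algebra.

\subsection{Ideal invariants} \label{ss:inv}

Let $\bk$ be a field with algebraic closure $K$. We recall the terminology of \cite{ESS1}. An {\bf ideal invariant} $\nu$ assigns an element $\nu(I)$ of $\bZ \cup \{\infty\}$ to each homogeneous ideal $I$ of each standard-graded polynomial ring $A$ in finitely many variables, and takes equal values on isomorphic pairs $(A,I)$. Consider the following properties.
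\begin{itemize}
\item $\nu$ is {\bf cone-stable} if $I \subset A$ and $IA[x] \subset A[x]$ always have the same value.
\item $\nu$ is {\bf weakly upper semi-continuous} if, whenever $S$ is a $\bk$-variety and $\cI \subset \cO_S \otimes A$ is a homogeneous ideal sheaf with $\cO_S$-flat quotient, the geometric points $s$ with $\nu(\cI_s) \ge m$ form a closed set for each integer $m$.
\item $\nu$ is {\bf degreewise bounded} if, for each tuple $\bd=(d_1,\ldots,d_r)$ of positive integers, its finite values on ideals generated by forms of degrees $d_1,\ldots,d_r$ have an upper bound that does not depend on $A$.
\end{itemize}
The second property evaluates $\nu$ at geometric points. We therefore understand that $\nu$ and its properties extend to ideals with coefficients in $K$, and we work over $K$ throughout. See \S\ref{ss:field} for a version that uses only $\bk$-points.

\begin{theorem}[{\cite[Theorem~1.1]{ESS1}}] \label{thm:main}
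If an ideal invariant is cone-stable and weakly upper semi-continuous, then it is degreewise bounded.
\end{theorem}

\subsection{The space of generators}

Fix $\bd$. Put $A_n=K[x_1,\ldots,x_n]$, and let $X_n$ be the affine space of tuples $f=(f_1,\ldots,f_r)$ of forms in $A_n$ of degrees $d_1,\ldots,d_r$. (Zero counts as a form of every degree.) The group $\GL=\bigcup_n \GL_n(K)$ acts on $X=\bigcup_n X_n$ by linear substitutions. A {\bf polynomial function} on $X$ is a polynomial in finitely many of the coefficients of the $f_i$. We prove the following two statements from scratch, and derive Theorem~\ref{thm:main} from them.

\begin{theorem} \label{thm:noeth}
For any sequence $f^1,f^2,\ldots$ in $X$ there is an index $j$ with the following property: every polynomial function that vanishes on the orbits $\GL \cdot f^\ell$ for all $\ell>j$ also vanishes at $f^j$.
\end{theorem}

\begin{theorem} \label{thm:small}
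There is an integer $b=b(\bd)$ such that, for all $n$ and all $f \in X_n$, the forms $f_i$ lie in a subalgebra of $A_n$ generated by a regular sequence of at most $b$ forms of positive degree.
\end{theorem}

Here is how they fit together. By Theorem~\ref{thm:small}, restricting a tuple to a general subspace of dimension $n \ge b$ is a flat degeneration, so it cannot decrease $\nu$. It also follows that only finitely many Hilbert numerators occur. Suppose that the values $\nu(f^j)$ are finite and increasing, and that the $f^j$ have the same Hilbert numerator. By Theorem~\ref{thm:noeth}, some $f^j$ is a limit of general restrictions of the later terms. This contradicts semi-continuity on a single finite-dimensional space $X_n$.

\subsection{Relation to earlier work}

The three statements above are known, and our contribution is in the proofs. Both ingredients are closely tied to Theorem~\ref{thm:main}: it contains Stillman's conjecture, and it implies a noetherianity statement in return (see \cite[\S5.1]{ESS1} and \cite[Theorem~1.9]{DES}).

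Theorem~\ref{thm:noeth} is Draisma's theorem \cite{Dr} for sums of symmetric powers, in the direct limit form obtained in \cite[\S2]{ESS1}. Draisma argues by induction over all polynomial functors. We instead adapt Ritt's characteristic sets, which underlie the Ritt--Raudenbush basis theorem in differential algebra \cite{Ri}. The role of derivations is played by increasing maps of the indices. The use of such maps together with well-quasi-orders is due to Cohen \cite{Co}, Aschenbrenner--Hillar \cite{AsH}, and Hillar--Sullivant \cite{HS}. Ideals in our coordinate ring that are stable under these maps need not satisfy the ascending chain condition. The point is that only \emph{prime} ideals are needed, and for those one may divide by leading coefficients.

Theorem~\ref{thm:small} is the regular sequence case of the small subalgebra theorem of \cite{AH}, and the descent on degrees in its proof is the one used there. The hard step in \cite{AH} is to decompose a tuple that is not a regular sequence. Erman, Sam, and Snowden \cite{ESS2} later did this by proving that certain limits of polynomial rings are polynomial rings; the proof of Stillman's conjecture in \cite{DLL} builds on that result and on \cite{Dr}. We do it by expanding at a smooth point. This device goes back to Schmidt \cite{Sc}, and the closest precedent is the work of Kazhdan, Lampert, and Polishchuk \cite[\S1, \S2.3]{KLP}. Under hypotheses on the characteristic, they decompose forms in terms of their singular loci, and combine this with \cite{AH} to obtain a criterion for regular sequences. We expand on the common zero locus of the forms. This gives the criterion directly, in all characteristics.

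The idea of combining noetherianity with the finiteness of Hilbert numerators is taken from \cite{ESS1}. Our deduction in \S\ref{s:inv} does without the other tools of that paper: the comparison of limit topologies, generic initial ideals, regularity bounds, and the partial order on Hilbert numerators.

\subsection{Outline}

Theorem~\ref{thm:noeth} is proved in \S\ref{s:primes} and Theorem~\ref{thm:small} in \S\ref{s:small}. These two sections are independent. Theorem~\ref{thm:main} is proved in \S\ref{s:inv}, and \S\ref{s:comments} contains two closing comments.

\section{Symmetric prime ideals} \label{s:primes}

\subsection{Setup}

For a monomial $w$ of degree $d_i$ in $x_1,x_2,\ldots$, let $\xi_{i,w}(f)$ be the coefficient of $w$ in $f_i$. The polynomial functions on $X$ form the polynomial ring $R=K[\xi_{i,w}]$. An injection $\sigma$ from the set of positive integers to itself acts on monomials by $x_a \mapsto x_{\sigma(a)}$, and on $R$ by $\xi_{i,w} \mapsto \xi_{i,\sigma w}$. Call an ideal $\fp \subset R$ {\bf symmetric} if it is preserved by all permutations that move only finitely many integers. On a given finite set, any injection $\sigma$ agrees with such a permutation. Thus, for symmetric $\fp$,
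\begin{equation} \label{eq:sym}
P \in \fp \iff \sigma P \in \fp.
\end{equation}

\subsection{A basis theorem}

The following proposition is the substance of Theorem~\ref{thm:noeth}.

\begin{proposition} \label{prop:basis}
Let $\fp \subset R$ be a symmetric prime. There are finite sets $\cP \subset \fp$ and $\cL \subset R \setminus \fp$ such that every symmetric prime $\fq$ that contains $\cP$ and is disjoint from $\cL$ contains $\fp$.
\end{proposition}

Order the variables of $R$ as follows: $\xi_{i,w}<\xi_{i',w'}$ if $i<i'$, or if $i=i'$ and $w$ has the smaller exponent at the highest index where $w$ and $w'$ differ. For fixed $i$, each $w$ has finitely many predecessors, so this is a well-ordering. Strictly increasing maps $\sigma$ preserve it.

For non-constant $P \in R$, let $u_P$ be the largest variable occurring in $P$, let $e_P$ be the degree of $P$ in $u_P$, and let $L_P$ be the coefficient of $u_P^{e_P}$. The {\bf rank} of $P$ is the pair $(u_P,e_P)$. We compare ranks lexicographically and give constants a rank below all others. The ranks are then well-ordered.

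\begin{lemma} \label{lem:dickson}
Any set $\Sigma$ of non-constant elements of $R$ has a finite subset $\cP$ with the following property. For each $Q \in \Sigma$ there are $P \in \cP$ and a strictly increasing $\sigma$ such that $\sigma u_P=u_Q$ and $e_P \le e_Q$.
\end{lemma}

\begin{proof}
Write $u_Q=\xi_{i,w}$, where $w=x_{a_1}^{m_1} \cdots x_{a_k}^{m_k}$ with $a_1<\cdots<a_k$ and all exponents positive. There are finitely many possibilities for $(i,m_1,\ldots,m_k)$, so we may assume that this tuple is constant on $\Sigma$. Put
\[
v(Q)=(a_1,\ a_2-a_1,\ \ldots,\ a_k-a_{k-1},\ e_Q) \in \bN^{k+1}.
\]
If $v(P) \le v(Q)$ in each coordinate, then $e_P \le e_Q$ and some strictly increasing $\sigma$ sends $u_P$ to $u_Q$. By Dickson's lemma, a subset of $\bN^{k+1}$ has only finitely many minimal elements. Let $\cP$ contain one preimage of each minimal element of $v(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basis}]
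Let $\Sigma$ be the set of non-constant $Q \in \fp$ with $L_Q \notin \fp$. Take $\cP \subset \Sigma$ as in Lemma~\ref{lem:dickson}, and put $\cL=\{L_P \mid P \in \cP\}$. Let $\fq$ be as in the statement, and suppose that $\fp \not\subset \fq$. Choose $Q \in \fp \setminus \fq$ of least rank. It is not constant; write $(u,e)$ for its rank.

If $L_Q \in \fp$, then $L_Q$ and $Q-L_Qu^e$ are elements of $\fp$ of lower rank than $Q$. Both then lie in $\fq$, and so does $Q$, which is false. Hence $Q \in \Sigma$. Choose $P \in \cP$ and $\sigma$ as in the lemma. Then $\sigma P$ has rank $(u,e_P)$ and leading coefficient $\sigma L_P$. The element
\[
Q'=(\sigma L_P)\, Q-L_Q\, u^{e-e_P}\, \sigma P
\]
belongs to $\fp$ by \eqref{eq:sym}. It involves no variable larger than $u$, and its terms of degree $e$ in $u$ cancel. It thus has lower rank than $Q$, and so $Q' \in \fq$. Applying \eqref{eq:sym} to $\fq$ gives $\sigma P \in \fq$ and $\sigma L_P \notin \fq$. Since $\fq$ is prime, we conclude that $Q \in \fq$, a contradiction.
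\end{proof}

\subsection{Proof of Theorem~\ref{thm:noeth}}

Let $\fq_j \subset R$ be the ideal of functions vanishing on $\GL \cdot f^j$. It is symmetric, because $\GL$ contains the permutation matrices. It is prime, because $\GL \cdot f^j$ is the increasing union of the irreducible sets $\GL_n \cdot f^j$.

Fix a non-principal ultrafilter on the set of indices, and say that a property holds for \emph{almost all} $j$ if it holds on a member of the ultrafilter. Then
\[
\fp=\{ P \in R \mid P \in \fq_j \text{ for almost all } j \}
\]
is a symmetric prime. Let $\cP$ and $\cL$ be the sets provided by Proposition~\ref{prop:basis}. As they are finite, almost all $\fq_j$ contain $\cP$ and are disjoint from $\cL$. For any such $j$ we have
\[
\bigcap_{\ell>j} \fq_\ell \subset \fp \subset \fq_j,
\]
where the first inclusion holds because the ultrafilter contains all cofinite sets. \qed

\section{Small subalgebras} \label{s:small}

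\subsection{Tuples that are not regular sequences}

Recall that forms $f_1,\ldots,f_r \in A_n$ of positive degree are a regular sequence if and only if every component of their zero locus $V(f) \subset K^n$ has codimension $r$. In all cases the components have codimension at most $r$.

\begin{proposition} \label{prop:taylor}
Suppose that $f \in X_n$ is not a regular sequence. Then for some $d$ there is a non-trivial linear combination of the $f_i$ of degree $d$ that is a sum of at most $(r-1)(d-1)$ products of two forms of degrees between $1$ and $d-1$.
\end{proposition}

\begin{proof}
Let $Z$ be an irreducible component of $V(f)$ of codimension $c<r$, with its reduced structure, and let $z$ be a smooth point of $Z$. In the local ring of $K^n$ at $z$, the ideal of $Z$ is generated by $c$ elements, and it contains each $f_i$. Expanding in power series about $z$, we obtain
\[
f_i(z+x)=\sum_{j=1}^c a_{ij}(x)\, p_j(x) \qquad (1 \le i \le r)
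\]
with $a_{ij},p_j \in K[[x_1,\ldots,x_n]]$ and $p_j(0)=0$. Since $c<r$, there is a non-zero $\lambda \in K^r$ such that the $c$ series $q_j=\sum_i \lambda_i a_{ij}$ all have constant term zero. We have
\[
\sum_{i=1}^r \lambda_i f_i(z+x)=\sum_{j=1}^c p_j(x)\, q_j(x).
\]
Let $d$ be the largest $d_i$ with $\lambda_i \ne 0$, and compare the homogeneous parts of degree $d$. The polynomial $f_i(z+x)$ equals $f_i(x)$ plus terms of degree less than $d_i$. Writing $p_{j,e}$ and $q_{j,e}$ for the degree $e$ parts of $p_j$ and $q_j$, we therefore find
\[
\sum_{i \,:\, d_i=d} \lambda_i f_i=\sum_{j=1}^c \sum_{e=1}^{d-1} p_{j,e}\, q_{j,d-e}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

Fix $D$, and consider all $\bd$ with entries at most $D$. Let $r_e$ be the number of entries of $\bd$ equal to $e$. We argue by induction on $(r_D,\ldots,r_1) \in \bN^D$ in the lexicographic order, which is a well-ordering. The empty tuple is a regular sequence.

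Let $f \in X_n$. If $f$ is a regular sequence, then $r$ forms suffice. Otherwise, apply Proposition~\ref{prop:taylor}. Remove from $f$ one form of degree $d$ that has non-zero coefficient in the linear combination, and adjoin the factors of the products. The algebra generated by the new tuple contains all the $f_i$. Its degree tuple $\bd'$ precedes $\bd$, since $r_d$ has dropped and $r_e$ is unchanged for $e>d$. Moreover, $\bd'$ has at most $r+2rD$ entries, so it belongs to a finite list that depends only on $\bd$ and $D$. Take $b(\bd)$ to be the maximum of $r$ and the numbers $b(\bd')$ for $\bd'$ in this list. \qed

\section{Boundedness of ideal invariants} \label{s:inv}

\subsection{Notation}

Let $\nu$ be cone-stable and weakly upper semi-continuous, and fix $\bd$ and $b=b(\bd)$. For $f \in X_n$, let $\nu(f)$ be the value of $\nu$ on the ideal $(f) \subset A_n$, and define the {\bf Hilbert numerator} of $f$ by
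\[
\HN(f)=(1-t)^n\, \rH_{A_n/(f)}(t),
\]
where $\rH$ denotes the Hilbert series. Neither $\nu(f)$ nor $\HN(f)$ changes when $n$ is increased, so both are $\GL$-invariant functions on $X$. Let $X_n^h$ be the set of $f \in X_n$ with $\HN(f)=h$. For $f \in X$, let $f|_n \in X_n$ be the tuple obtained by setting $x_a=0$ for all $a>n$.

\subsection{A fixed number of variables}

The next lemma is the classical stratification by Hilbert functions. It asserts no uniformity in $n$.

\begin{lemma} \label{lem:fixed}
For each $n$, only finitely many of the sets $X_n^h$ are non-empty. For each $h$ and each integer $m$, the set $\{f \in X_n^h \mid \nu(f) \ge m\}$ is closed in $X_n^h$.
\end{lemma}

\begin{proof}
Let $\cB$ be the quotient of $\cO_{X_n} \otimes A_n$ by the ideal of the universal tuple. By generic freeness \cite[Theorem~14.4]{Ei}, every closed subvariety of $X_n$ has a dense open subset over which all graded pieces of $\cB$ are free. By noetherian induction, the fibers of $\cB$ have only finitely many Hilbert functions.

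These functions are distinguished from one another by their values in finitely many degrees. So $X_n^h$ is defined by finitely many rank conditions, and is locally closed and defined over $\bk$. Give it the reduced structure. Each graded piece of $\cB$ has constant fiber dimension on $X_n^h$, and is therefore locally free there. Thus $\cB$ is flat over each of the finitely many irreducible components of $X_n^h$, and weak upper semi-continuity applies to each of them.
\end{proof}

\subsection{Restriction to a general subspace}

\begin{proposition} \label{prop:restrict}
Let $N \ge n \ge b$ and $f \in X_N$. For all $\gamma$ in a dense open subset of $\GL_N$,
\[
\HN\big((\gamma f)|_n\big)=\HN(f) \qquad \text{and} \qquad \nu\big((\gamma f)|_n\big) \ge \nu(f).
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:small}, we can write $f=F(g)$, where $g=(g_1,\ldots,g_s)$ is a regular sequence of forms of degrees $e_1,\ldots,e_s$ with $s \le b$, and $F$ is a tuple of homogeneous elements of the ring $C=K[y_1,\ldots,y_s]$ graded by $\deg y_j=e_j$.

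Let $g'$ be any regular sequence of forms of these degrees, in any $A_k$. Then $A_k$ is a free graded $C$-module via $y_j \mapsto g'_j$. A basis is obtained by lifting a homogeneous basis of $A_k/(g')$, whose Hilbert series is $(1-t)^{-k}\prod_j (1-t^{e_j})$. Hence
\[
\HN(F(g'))=\rH_{C/(F)}(t) \prod_{j=1}^s (1-t^{e_j}),
\]
which does not depend on $g'$. The cone $V(g) \subset K^N$ has codimension $s \le n$, so it meets a general $n$-dimensional linear subspace in codimension $s$. Thus $(\gamma g)|_n$ is a regular sequence for all $\gamma$ in a dense open set. Since $(\gamma f)|_n=F((\gamma g)|_n)$, the first assertion follows.

Fix such a $\gamma$ and put $h=\HN(f)$. For $\tau \in K$, let
\[
f_\tau=(\gamma f)(x_1,\ldots,x_n,\tau x_{n+1},\ldots,\tau x_N).
\]
For $\tau \ne 0$ this tuple lies in the orbit of $f$, while $f_0=(\gamma f)|_n$. So the whole curve lies in $X_N^h$, and $\nu(f_\tau)=\nu(f)$ for $\tau \ne 0$. Lemma~\ref{lem:fixed} gives $\nu(f_0) \ge \nu(f)$.
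\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}} \label{ss:proof}

Suppose that the finite values of $\nu$ on $X$ are not bounded above. Choose $f^1,f^2,\ldots \in X$ such that the values $\nu(f^j)$ are finite and strictly increasing. By Proposition~\ref{prop:restrict}, every Hilbert numerator that occurs on $X$ already occurs on $X_b$, so by Lemma~\ref{lem:fixed} there are only finitely many. Passing to a subsequence, we may assume that $\HN(f^j)=h$ for all $j$.

Let $j$ be an index as in Theorem~\ref{thm:noeth}, and choose $n \ge b$ with $f^j \in X_n$. By Lemma~\ref{lem:fixed}, the set
\[
T=\{ f \in X_n^h \mid \nu(f) \ge \nu(f^j)+1 \}
\]
is closed in $X_n^h$. Since $f^j \in X_n^h \setminus T$, there is a polynomial $P$ on $X_n$ that vanishes on $T$ but not at $f^j$. Extend it to a polynomial function on $X$ by $P(f)=P(f|_n)$.

Let $\ell>j$, and take any $N \ge n$ with $f^\ell \in X_N$. By Proposition~\ref{prop:restrict}, we have $(\gamma f^\ell)|_n \in T$ for a dense set of $\gamma \in \GL_N$. Thus $P(\gamma f^\ell)=0$ for these $\gamma$, and hence for all $\gamma \in \GL_N$. So $P$ vanishes on $\GL \cdot f^\ell$ for every $\ell>j$. By the choice of $j$ we get $P(f^j)=0$, a contradiction. \qed

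\section{Additional comments} \label{s:comments}

\subsection{The ground field} \label{ss:field}

If $\bk$ is infinite, Theorem~\ref{thm:main} remains true when $\nu$ is defined only for ideals over $\bk$, and semi-continuity is required only on $\bk$-points. Theorems~\ref{thm:noeth} and~\ref{thm:small} do not involve $\nu$, and are still applied over $K$. In \S\ref{s:inv}, one evaluates $\nu$ only at $\bk$-points, and takes $\gamma \in \GL_N(\bk)$ and $\tau \in \bk$. The argument is unchanged, because $\bk$-points are dense in $\GL_N$ and in the affine line.

If $\bk$ is finite, the convention of \S\ref{ss:inv} is needed. Semi-continuity on $\bk$-points is then an empty condition, and the least number of linear forms in which generators of $I$ can be written is a cone-stable invariant that is unbounded on quadrics.

\subsection{Two by-products}

The arguments above also reprove the two results that \cite{ESS1} takes as input, in the cases used for Theorem~\ref{thm:main}. In the notation of Proposition~\ref{prop:restrict}, tensoring a free resolution of $C/(F)$ with $A_N$ gives a free resolution of $A_N/(f)$. So the projective dimension of $A_N/(f)$ is at most $b(\bd)$, which is Stillman's conjecture. Next, suppose that $Z_1 \supsetneq Z_2 \supsetneq \cdots$ are $\GL$-stable subsets of $X$ defined by polynomial functions. Choosing $f^j \in Z_j \setminus Z_{j+1}$ contradicts Theorem~\ref{thm:noeth}. So $X$ is topologically $\GL$-noetherian.

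\end{document}
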